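\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{customthm}{Theorem}
\renewcommand{\thecustomthm}{\Alph{customthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\umult}{\mathbf{umult}}
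\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{Homogeneous spaces over $p$-adic function fields\\ via finite Galois modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the function field of a $p$-adic curve, and let $X$ be a homogeneous space of $\SL_{n,K}$ whose geometric stabilizer is of multiplicative type modulo its unipotent radical. Linh proved that unramified cohomology of degree $3$ accounts for every failure of the local-global principle and of weak approximation on $X$. We give a short proof of both results. Its arithmetic inputs are duality for \emph{finite} Galois modules and Lichtenbaum's local-global principle for the Brauer group. It uses no motivic complexes, duality for tori, compactifications, gerbes or fibrations. The theorems of Harari, Scheiderer, Szamuely and Tian on tori come out as special cases.
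\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context of the problem}

Throughout, $k$ is a finite extension of $\Qbb_p$, $\Omega$ is a smooth projective geometrically integral curve over $k$, and $K=k(\Omega)$. A \emph{place} of $K$ is a closed point $v\in\Omega$, and $K_v$ is the completion of $K$ at $v$. Given a smooth $K$-variety $X$ with points over every $K_v$, one asks whether $X(K)$ is non-empty (the \emph{local-global principle}) and whether it is dense in $\prod_v X(K_v)$ (\emph{weak approximation}). Unramified classes in $\H^3(K(X),\Qbb/\Zbb(2))$ obstruct both properties, as Brauer classes do over number fields.

Harari and Szamuely \cite{HS16} treated the first question for torsors under tori, and Tian \cite{Tia22} showed that the classes they use are unramified. The second question for tori was settled by Harari, Scheiderer and Szamuely \cite{HSS15}. Linh \cite{Lin24} then answered both questions for homogeneous spaces of $\SL_n$ with geometric stabilizers \emph{of type $\umult$}, that is, having a normal unipotent subgroup with quotient of multiplicative type.

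There are two proofs in \cite{Lin24}. The first develops the theory of universal torsors over a smooth compactification of $X$, using the motivic complex $\Zbb(2)$ and Poitou--Tate duality for tori. The second follows a suggestion of Colliot-Th\'el\`ene. It shows that $X$ is stably birational to a torsor under a torus and then invokes the three results on tori quoted above, so it rests on the same duality theory. For the local-global principle, both proofs also use non-abelian $2$-cohomology and a fibration constructed by Demarche and Lucchini Arteche \cite{DLA19}. The purpose of this article is to give a direct proof.

\subsection{Statement of the main results}

Let $X$ be a smooth geometrically integral $K$-variety and $S$ a finite set of places. We write
\[
B_S(X)\subseteq \H^3_{\nr}(K(X)/K,\Qbb/\Zbb(2))
\]
for the group of unramified classes whose image in $\H^3(K_v(X),\Qbb/\Zbb(2))$ comes from $\H^3(K_v,\Qbb/\Zbb(2))$ for every $v\notin S$. Its pairing with local points is recalled in paragraph \ref{subsec:Obstruction}. The following are Linh's theorems \cite[\S 1.2, \S\S 3.1--3.3]{Lin24}. We state them for any special ambient group $G$; one may take $G=\SL_n$ in both.

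\begin{customthm}[Theorem \ref{thm:Hasse}] \label{A}
Let $X$ be a homogeneous space of a special $K$-group $G$, with geometric stabilizers of type $\umult$. If some family in $\prod_v X(K_v)$ is orthogonal to $B_\varnothing(X)$, then $X(K)\neq\varnothing$.
\end{customthm}

\begin{customthm}[Theorem \ref{thm:Weak}] \label{B}
Let $X$ be a homogeneous space of a special $K$-group $G$, with geometric stabilizers of type $\umult$. Suppose that $G$ has weak approximation and that $X(K)\neq\varnothing$. Then every family in $\prod_v X(K_v)$ orthogonal to $\bigcup_S B_S(X)$ lies in the closure of $X(K)$.
\end{customthm}

Theorem \ref{B} is proved for one set $S$ at a time, and we also recover Linh's cohomological criterion for weak approximation in $S$ (Theorem \ref{thm:Criterion}). The results of \cite{Lin24} on universal torsors and on higher-dimensional local fields are neither used nor reproved.

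Both theorems are deduced from the following statement about arbitrary varieties.

\begin{customthm}[proved in section \ref{sec:Descent}] \label{C}
Let $X$ be a smooth geometrically integral $K$-variety, $F$ a finite Galois module over $K$, and $S$ a finite set of places. Let $(P_v)\in\prod_v X(K_v)$ be orthogonal to $B_S(X)$. Then
\begin{enumerate}[(i)]
\item the map $\H^2(K,F)\to\H^2(X,F)$ is injective;
\item for every $\xi\in\H^1(X,F)$, the family $(\xi(P_v))_{v\in S}$ comes from $\H^1(K,F)$.
\end{enumerate}
\end{customthm}

The point is that $B_S(X)$ does not change when $X$ is replaced by a dense open subset. We may therefore work at the generic point of a homogeneous space. Over a field, a stabilizer of type $\umult$ differs from a union of finite abelian groups only by $\Qbb$-vector spaces, and these have no higher Galois cohomology. Thus finite modules suffice. The classes that prove Theorem \ref{C} are given by a single cochain formula, and one checks that they are unramified one valuation at a time (Lemma \ref{lm:Unramified}).

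Several ingredients are borrowed. The formula \eqref{eq:Class} is modelled on Tate's cochain description of the global duality pairing \cite{Tat63}, \cite[I, \S 4]{Mil06}; see \cite{Don24} for a comparison of that description with the Brauer--Manin pairing over global fields. In case (ii) the formula reduces to the cup-products of descent theory \cite{CTS87}. The closest precedents of Theorem \ref{C} are \cite[\S 4]{Lin24}, on finite abelian stabilizers, and \cite[\S 4]{Tia26}, on commutative descent for adelic points. Both use classes on $X$ that are not required to be unramified at infinity, so their hypotheses do not pass to open subsets. The vanishing in Lemma \ref{lm:Brauer} is also the source of unramifiedness in \cite{HSS15,Tia22,Lin24}. Reductions to finite stabilizers of a different kind appear in \cite{LA15,DLA19}.

The remainder of this section collects notation and the results that we quote. Theorem \ref{C} is proved in section \ref{sec:Descent}, and Theorems \ref{A} and \ref{B} in section \ref{sec:Homogeneous}.

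\subsection{Notations and conventions}

\emph{Cohomology.} All fields have characteristic $0$, and cohomology is \'etale or Galois. The absolute Galois group of a field $L$ is $\Gamma_L$. We write $\Ocal_v$ and $k(v)$ for the ring of integers and the residue field of $K_v$. The restriction of a class $\alpha$ to $L$ is $\alpha_L$, and $\alpha_v=\alpha_{K_v}$. For a complex $C$ over $K$, we put
\[
\Sha^2_S(K,C)=\{\alpha\in\H^2(K,C):\alpha_v=0\text{ for all }v\notin S\},\qquad \Sha^2=\Sha^2_\varnothing .
\]
If $F$ is a finite module killed by $n$, we put $\Lambda=\mu_n^{\otimes2}$, $F'=\Hom(F,\Lambda)$ and $F(-1)=\Hom(\mu_n,F)$. There is a natural pairing $F'\times F(-1)\to\mu_n$.

\emph{Residues.} Let $R\supseteq\Qbb$ be a complete discrete valuation ring with fraction field $E$ and uniformizer $t$. Let $F$ be a finite \'etale $\Zbb/n$-module over $R$. Its cohomology over $R$ equals its cohomology over the residue field, and the map
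\begin{equation}\label{eq:Residue}
\H^i(R,F)\oplus\H^{i-1}(R,F(-1))\longrightarrow\H^i(E,F),\qquad (z,\chi)\longmapsto z+(t)\cup\chi
\end{equation}
is bijective, where $(t)\in\H^1(E,\mu_n)$ is the Kummer class \cite[Part I, \S 7]{GMS03}. The component $\chi$ is the \emph{residue}. Note that $\H^3(\Ocal_v,\Lambda)=0$, since $k(v)$ has cohomological dimension $2$.

\emph{Algebraic groups.} Groups act on the left. All we use about a special $K$-group $G$ is that it is linear and connected, and that $\H^1(L,G)=1$ for every field $L\supseteq K$ \cite{Ser58}. For a commutative group $M$, we write $M[n]$ for its $n$-torsion and $M_{\tors}=\varinjlim M[n]$.

\subsection{Reciprocity obstruction}\label{subsec:Obstruction}

The residue map and the invariant of $k(v)$ give isomorphisms $\inv_v:\H^3(K_v,\mu_n^{\otimes2})\to\frac1n\Zbb/\Zbb$, compatible as $n$ varies. The \emph{reciprocity law} states that $\sum_v\inv_v\gamma_v=0$ for all $\gamma\in\H^3(K,\mu_n^{\otimes2})$ \cite[II, Annexe, \S 3]{Ser94}.

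Let $X$ be a smooth geometrically integral $K$-variety. A class $A\in\H^3(K(X),\Qbb/\Zbb(2))$ is \emph{unramified} if it has zero residue at every discrete valuation ring $\Ocal\supseteq K$ with fraction field $K(X)$. It then lifts uniquely to each local ring of $X$ \cite[Theorems 3.8.1 and 4.1.1]{CT95}, so it can be evaluated at points. A family $(P_v)\in\prod_vX(K_v)$ is \emph{orthogonal} to $A$ if
\[
\sum_v\inv_v A(P_v)=0 .
\]
The sum is finite, and it vanishes on the closure of $X(K)$ \cite[\S 5]{HSS15}. Theorems \ref{A} and \ref{B} thus say that the corresponding obstructions are the only ones.

If $A\in B_S(X)$ and $v\notin S$, then $A(P_v)$ does not depend on $P_v$. Moreover, a non-empty set $X(K_v)$ is Zariski dense, by the implicit function theorem. This gives the following.

\begin{rmk}\label{rmk:Open}
Let $(P_v)$ be orthogonal to $B_S(X)$, and let $V\subseteq X$ be a dense open subset with $P_v\in V(K_v)$ for $v\in S$. After changing the $P_v$ with $v\notin S$, we obtain a family in $\prod_vV(K_v)$ orthogonal to $B_S(V)=B_S(X)$.
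\end{rmk}

\subsection{Arithmetic duality theorems}

Let $F$ be a finite $\Gamma_K$-module killed by $n$. Let $U\subset\Omega$ be a non-empty affine open subset over which $F$ extends to a finite \'etale group scheme, still denoted by $F$. As $\Zbb/n$ is self-injective, the higher Ext sheaves of the $\Zbb/n$-modules $F$ and $\Lambda$ vanish. Hence
\begin{equation}\label{eq:Ext}
\H^2(U,F')=\Ext^2_{U,\Zbb/n}(F,\Lambda).
\end{equation}
A class $\alpha\in\H^2(U,F')$ is thus a morphism $F\to\Lambda[2]$ in the derived category. We denote by $\alpha\cup-$ the maps it induces in cohomology, with or without compact support. They are the cup-products \cite[V, 1.20]{Mil80}, up to a sign convention that will not matter. We quote three results.

\begin{itemize}
\item \emph{Local duality} \cite[I, Theorem 2.17]{Mil06}. For each place $v$, the pairing
\[
\H^2(K_v,F')\times\H^1(K_v,F)\to\H^3(K_v,\Lambda)
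\]
is a perfect pairing of finite groups.

\item \emph{Global duality} \cite[\S 1]{HS16}, \cite[Proposition 2.1]{Izq16}. The group $\H^4_c(U,\Lambda)$ is cyclic of order $n$, and
\[
\H^2(U,F')\times\H^2_c(U,F)\to\H^4_c(U,\Lambda)
\]
is a perfect pairing of finite groups. This is Poincar\'e duality for the curve $U_{\ol k}$ combined with Tate duality for $k$.

\item \emph{Lichtenbaum's theorem} \cite{Lic69} (see also \cite[proof of Proposition 3.4]{HS16}). The map $\Br K\to\prod_v\Br K_v$ is injective.
\end{itemize}

A finite extension of $K$ is again the function field of a $p$-adic curve. These results therefore apply to it, and so does the next lemma, which is known \cite[Lemma 4.2(a)]{HSS15}.

\begin{lm}\label{lm:Brauer}
For every finite set $S$ of places and every $n$, one has $\Sha^2_S(K,\mu_n)=0$.
\end{lm}
\begin{proof}
Let $\beta\in\Sha^2_S(K,\mu_n)$. By reciprocity, $\sum_{v\in S}\inv_v(\beta\cup f)_v=0$ for all $f\in\H^1(K,\mu_n)=K^\times/K^{\times n}$. This group surjects onto $\prod_{v\in S}K_v^\times/K_v^{\times n}$ by Artin--Whaples approximation, so local duality gives $\beta_v=0$ for $v\in S$ as well. Since $\H^2(K,\mu_n)\subseteq\Br K$, Lichtenbaum's theorem gives $\beta=0$.
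\end{proof}

\section{Descent under finite abelian groups}\label{sec:Descent}

We now prove Theorem \ref{C}. Fix a finite $\Gamma_K$-module $F$ killed by $n$ and a finite set $S$ of places. The letters $U$, $U_0$, $W$ denote non-empty affine open subsets of $\Omega\setminus S$ over which $F$ extends to a finite \'etale group scheme.

\subsection{Construction of the obstruction}

Choose injective resolutions $F\to I^\bullet$ and $\Lambda\to J^\bullet$ by sheaves of $\Zbb/n$-modules on the big \'etale site of $U$, taken large enough to contain the schemes used below. For any $U$-scheme $Y$, the complexes $I^\bullet(Y)$ and $J^\bullet(Y)$ compute $\H^*(Y,F)$ and $\H^*(Y,\Lambda)$, and they are functorial in $Y$. We usually omit pullbacks from the notation.

Fix a cocycle $e\in I^2(U)$. A \emph{trivialization} of $e$ over $Y$ is a cochain $x\in I^1(Y)$ with $dx=e$. One exists if and only if the class of $e$ vanishes in $\H^2(Y,F)$.

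Let $\alpha\in\H^2(U,F')$. By \eqref{eq:Ext}, it is represented by a map of complexes $a:I^\bullet\to J^{\bullet+2}$. The affine curve $U_{\ol k}$ has cohomological dimension at most $1$, and $k$ has cohomological dimension $2$, so $\H^4(U,\Lambda)=0$. Hence $a(e)=db$ for some $b\in J^3(U)$. We fix such $a$ and $b$ for each $\alpha$. For a trivialization $x$ over $Y$, the cochain $a(x)-b$ is a cocycle, and we put
\begin{equation}\label{eq:Class}
A_\alpha(x)=[a(x)-b]\in\H^3(Y,\Lambda).
\end{equation}
This class commutes with pullback along morphisms of $U$-schemes. For two trivializations $x,y$ over the same scheme, the definition gives
\begin{equation}\label{eq:Difference}
A_\alpha(x)=A_\alpha(y)+\alpha\cup[x-y].
\end{equation}

\begin{lm}\label{lm:Unramified}
Suppose that $\alpha_K\in\Sha^2_S(K,F')$.
\begin{enumerate}[(i)]
\item If $v\in U$ and $x$ is a trivialization over $K_v$, then $A_\alpha(x)=0$.
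\item Let $X$ be a smooth geometrically integral $K$-variety with points over every $K_v$, and let $x$ be a trivialization over $X$. Then the image of $A_\alpha(x)$ in $\H^3(K(X),\Qbb/\Zbb(2))$ lies in $B_S(X)$.
\end{enumerate}
\end{lm}
\begin{proof}
We prove (i). The map $\H^2(\Ocal_v,F)\to\H^2(K_v,F)$ is injective by \eqref{eq:Residue}, so there is a trivialization $y$ over $\Ocal_v$. We have $A_\alpha(y)\in\H^3(\Ocal_v,\Lambda)=0$ and $\alpha_v=0$. Thus \eqref{eq:Difference} gives $A_\alpha(x)=0$.

We prove (ii). Let $v\notin S$, and let $y$ be the pullback of $x$ to some $K_v$-point of $X$. Since $\alpha_v=0$, formula \eqref{eq:Difference} shows that $A_\alpha(x)$ equals the constant class $A_\alpha(y)$ on $X_{K_v}$.

It remains to see that $A_\alpha(x)$ is unramified. Let $\Ocal\supseteq K$ be a discrete valuation ring with fraction field $K(X)$. Let $R$ be its completion, with fraction field $E$ and uniformizer $t$. The class of $e$ vanishes over $E$, so by \eqref{eq:Residue} there is a trivialization $y$ over $R$. By \eqref{eq:Residue} again, we may write $[x-y]=z+(t)\cup\chi$ in $\H^1(E,F)$, with $z\in\H^1(R,F)$ and $\chi\in\H^0(R,F(-1))$. Then
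\[
A_\alpha(x)_E=\bigl(A_\alpha(y)+\alpha\cup z\bigr)\pm(t)\cup(\alpha\cup\chi).
\]
The first term is defined over $R$, so the residue is $\pm\,\alpha\cup\chi$. Now $\chi$ is an $R$-point of the finite \'etale $K$-scheme $F(-1)$, hence it is defined over a finite field extension $L$ of $K$ contained in $R$. The residue therefore comes from $\pm\,\alpha_L\cup\chi\in\H^2(L,\mu_n)$. This class vanishes at every place of $L$ not above $S$, because $\alpha_L$ does. It is zero by Lemma \ref{lm:Brauer} applied to $L$.
\end{proof}

\subsection{Existence of global trivializations}

We shall use the classes $\alpha$ in the finite group
\[
D(U)=\{\alpha\in\H^2(U,F'):\alpha_v=0\text{ for all }v\notin U\cup S\}.
\]
The following stabilization argument is standard; compare \cite[Proposition 3.6]{HS16}.

\begin{lm}\label{lm:Shrink}
Every $U_0$ contains some $U$ such that the image of $D(U)$ in $\H^2(K,F')$ is $\Sha^2_S(K,F')$. In particular, the latter group is finite.
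\end{lm}
\begin{proof}
Let $W\subseteq U$. A class in $D(W)$ vanishes at the places of $U\setminus W$, so it has no residue there. By the Gysin sequence
\[
\H^2(U,F')\to\H^2(W,F')\to\bigoplus_{v\in U\setminus W}\H^1(k(v),F'(-1)),
\]
it extends to a class over $U$, which lies in $D(U)$. Thus the image of $D(W)$ in $\H^2(K,F')$ is contained in that of $D(U)$.

Choose $U\subseteq U_0$ for which this image has least order. It is then also the image of $D(W)$ for every $W\subseteq U$. Taking $W=U\setminus\{v\}$, we see that its elements vanish at each $v\in U$, so they lie in $\Sha^2_S(K,F')$. Conversely, every element of $\Sha^2_S(K,F')$ comes from some $D(W)$.
\end{proof}

\begin{prop}\label{prop:Global}
For each $v\notin U$, let $x_v$ be a trivialization of $e$ over $K_v$. Suppose that
\[
\sum_{v\notin U}\inv_vA_\alpha(x_v)=0\qquad\text{for all }\alpha\in D(U).
\]
Then there is a trivialization $y$ over $U$ such that $[x_v-y]=0$ in $\H^1(K_v,F)$ for all $v\in S$.
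\end{prop}
\begin{proof}
Cohomology with compact support is, functorially in the coefficients, the mapping fibre of the restriction from $U$ to the henselizations of $K$ at the places $v\notin U$; see \cite[II, \S 2]{Mil06} and \cite[Proposition 3.1]{HS16}. These henselizations have the same Galois groups as the $K_v$. So $\H^*_c(U,F)$ is computed by the complex
\[
I^i(U)\oplus\bigoplus_{v\notin U}I^{i-1}(K_v),\qquad d\bigl(y,(z_v)\bigr)=\bigl(dy,(y-dz_v)\bigr).
\]
The same holds for $\Lambda$ and $J^\bullet$, and $\alpha\cup-$ is obtained by applying $a$ to each component.

As $\H^4(U,\Lambda)=0$, the group $\H^4_c(U,\Lambda)$ is the cokernel of $\H^3(U,\Lambda)\to\bigoplus_{v\notin U}\H^3(K_v,\Lambda)$. By reciprocity and the vanishing of $\H^3(\Ocal_v,\Lambda)$ for $v\in U$, the sum of the invariants induces a surjection $\tr:\H^4_c(U,\Lambda)\to\frac1n\Zbb/\Zbb$. Both groups have order $n$, so $\tr$ is bijective.

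The pair $(e,(x_v))$ is a cocycle. Let $c\in\H^2_c(U,F)$ be its class. For any $\alpha\in\H^2(U,F')$ we have
\[
\bigl(a(e),(a(x_v))\bigr)-d(b,0)=\bigl(0,(a(x_v)-b)\bigr),
\]
and therefore
\begin{equation}\label{eq:Trace}
\tr(\alpha\cup c)=\sum_{v\notin U}\inv_vA_\alpha(x_v).
\end{equation}

Let $\Delta\subseteq\H^2_c(U,F)$ be the subgroup of classes $[(0,(w_v))]$, where the $w_v\in I^1(K_v)$ are cocycles and $w_v=0$ for $v\in S$. The product of $\alpha$ with such a class has trace $\sum_{v\notin U\cup S}\inv_v(\alpha_v\cup[w_v])$. By local duality, the annihilator of $\Delta$ is thus $D(U)$. By \eqref{eq:Trace} and the hypothesis, $D(U)$ annihilates $c$. Global duality now gives $c\in\Delta$, that is,
\[
\bigl(e,(x_v)\bigr)=\bigl(0,(w_v)\bigr)+d\bigl(y,(z_v)\bigr)
\]
for some $y\in I^1(U)$, $z_v\in I^0(K_v)$, and $w_v$ as above. Hence $dy=e$, and $x_v-y=-dz_v$ for $v\in S$.
\end{proof}

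\subsection{End of the proof of Theorem \ref{C}}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\eta\in\H^2(K,F)$ be a class that vanishes on $X$. Extend it to some $U_0$, and choose $U\subseteq U_0$ as in Lemma \ref{lm:Shrink}. Let $e\in I^2(U)$ be a cocycle representing the extension, let $x$ be any trivialization of $e$ over $X$, and put $x_v=P_v^*x$. For $\alpha\in D(U)$, we have $\alpha_K\in\Sha^2_S(K,F')$, and
\[
\sum_{v\notin U}\inv_vA_\alpha(x_v)=\sum_{v}\inv_v\bigl(A_\alpha(x)(P_v)\bigr)=0.
\]
The first equality is Lemma \ref{lm:Unramified}(i). The second follows from Lemma \ref{lm:Unramified}(ii), since $(P_v)$ is orthogonal to $B_S(X)$. Proposition \ref{prop:Global} yields $y\in I^1(U)$ with $dy=e$ and $[x_v-y]=0$ for $v\in S$. In particular $\eta=0$, which proves (i).

For (ii), apply the same argument with $e=0$ and with $x$ a cocycle representing $\xi$. Then $y$ is a cocycle, and its class restricts to $[x_v]=\xi(P_v)$ for every $v\in S$.
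\end{proof}

\section{Local-global principle and weak approximation}\label{sec:Homogeneous}

In this section we deduce Theorems \ref{A} and \ref{B} by applying Theorem \ref{C} to an open subset of the homogeneous space.

\subsection{Preliminary remarks}

Let $L$ be a field. By an \emph{extension} of $\Gamma_L$ we mean a surjection of topological groups $\Ecal\to\Gamma_L$ that has discrete kernel and a continuous set-theoretic section. A \emph{splitting} is a continuous section that is a homomorphism. An extension with abelian kernel $Z$ has a class in $\H^2(L,Z)$, which vanishes exactly when it splits.

The next lemma only uses that $\Qbb$-vector spaces have no Galois cohomology in positive degrees. Part (i) is classical; compare \cite[Lemme 1.13]{San81} and \cite[\S 4]{Bor93}.

\begin{lm}\label{lm:Divisible}
Let $N$ be a unipotent group and $M$ a group of multiplicative type over $\ol L$.
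\begin{enumerate}[(i)]
\item Every extension $\Ecal$ of $\Gamma_L$ with kernel $N(\ol L)$ splits, and any two splittings are conjugate under $N(\ol L)$.
\item For any structure of discrete $\Gamma_L$-module on $M(\ol L)$, the map
\[
\varinjlim_n\H^i(L,M[n])\to\H^i(L,M(\ol L))
\]
is surjective for $i=1$ and bijective for $i=2$.
\end{enumerate}
\end{lm}
\begin{proof}
We prove (i) by induction on $\dim N$. If $N\neq1$, the centre $Z$ of $N(\ol L)$ is the group of points of a non-zero vector group, and it is normal in $\Ecal$. By induction, $\Ecal/Z$ has a splitting. The preimage in $\Ecal$ of its image is an extension with kernel $Z$, which splits because $\H^2(L,Z)=0$. By induction again, two splittings of $\Ecal$ agree modulo $Z$ after conjugation. They then differ by a cocycle with values in $Z$, and so they are conjugate because $\H^1(L,Z)=0$.

For (ii), note that $M(\ol L)$ is the product of a finite group and of copies of $\ol L^\times$. Its quotient by $M_{\tors}$ is thus a $\Qbb$-vector space, and the long exact sequence gives the claim.
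\end{proof}

\subsection{Local-global principle for stabilizers of type $\umult$}

\begin{thm}[Theorem \ref{A}]\label{thm:Hasse}
Let $X$ be a homogeneous space of a special $K$-group $G$, with geometric stabilizers of type $\umult$. If some family in $\prod_vX(K_v)$ is orthogonal to $B_\varnothing(X)$, then $X(K)\neq\varnothing$.
\end{thm}
\begin{proof}
Fix a point $o\in X(\ol K)$. Let $H\subseteq G_{\ol K}$ be its stabilizer, $N$ the unipotent radical of $H$, and $M=H/N$. Choose a locally constant map $\sigma\mapsto g_\sigma$ from $\Gamma_K$ to $G(\ol K)$ such that $g_\sigma\,\sigma(o)=o$.

Let $L\supseteq K$ be a field, with $\ol L\supseteq\ol K$. Following Springer \cite{Spr66}, consider the group
\[
\Ecal_L=\{(g,\sigma)\in G(\ol L)\rtimes\Gamma_L: g\,\sigma(o)=o\},
\]
where $G(\ol L)$ is discrete. It is an extension of $\Gamma_L$ with kernel $H(\ol L)$, and the $g_\sigma$ provide a continuous section through $\Gamma_L\to\Gamma_K$. A splitting of $\Ecal_L$ is given by a cocycle with values in $G(\ol L)$, which has the form $\sigma\mapsto g^{-1}\sigma(g)$ since $\H^1(L,G)=1$. The condition $g^{-1}\sigma(g)\,\sigma(o)=o$ says that $\sigma$ fixes $go$. Thus
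\begin{equation}\label{eq:Split}
\Ecal_L\text{ splits}\iff X(L)\neq\varnothing.
\end{equation}

The subgroup $N(\ol L)$ is normal in $\Ecal_L$, being the set of unipotent elements of $H(\ol L)$. The extension $\Ecal_L/N(\ol L)$ makes $M(\ol L)$ a discrete $\Gamma_L$-module and has a class $\eta_L\in\H^2(L,M(\ol L))$. The action is induced by $h\mapsto g_\sigma\sigma(h)g_\sigma^{-1}$, and $\eta_L$ is represented by $g_\sigma\sigma(g_\tau)g_{\sigma\tau}^{-1}$. Hence the inclusion $M(\ol K)\subseteq M(\ol L)$ is equivariant and sends $\eta_K$ to $\eta_L$.

The variety $X$ has a point over $K(X)$, so $\eta_{K(X)}=0$ by \eqref{eq:Split}. By Lemma \ref{lm:Divisible}(ii) for $K$, the class $\eta_K$ comes from some $\eta\in\H^2(K,M[n])$. By the same lemma for $K(X)$, we may replace $n$ by a multiple so that $\eta$ vanishes in $\H^2(K(X),M[n])$. Then $\eta$ vanishes on a dense open subset $V\subseteq X$. Remark \ref{rmk:Open} and Theorem \ref{C}(i), applied to $V$ with $S=\varnothing$, give $\eta=0$.

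Thus $\Ecal_K/N(\ol K)$ has a splitting. The preimage in $\Ecal_K$ of its image is an extension with kernel $N(\ol K)$, which splits by Lemma \ref{lm:Divisible}(i). By \eqref{eq:Split}, $X(K)\neq\varnothing$.
\end{proof}

\subsection{Weak approximation for stabilizers of type $\umult$}

From now on, $G$ is a special $K$-group that has weak approximation, and $X$ is a homogeneous space of $G$ with a rational point and with stabilizers of type $\umult$. We write $X=G/H$ for a $K$-subgroup $H$, and $M=H/N$, where $N$ is the unipotent radical of $H$. Let $S$ be a finite set of places.

\begin{thm}[Theorem \ref{B}]\label{thm:Weak}
If $(P_v)\in\prod_vX(K_v)$ is orthogonal to $B_S(X)$, then $(P_v)_{v\in S}$ lies in the closure of $X(K)$ in $\prod_{v\in S}X(K_v)$.
\end{thm}
\begin{proof}
Let $\xi\in\H^1(X,M)$ be the class of the torsor $G/N\to X$. We claim that for every field $L\supseteq K$, evaluation of $\xi$ induces a bijection
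\begin{equation}\label{eq:Orbits}
G(L)\backslash X(L)\xrightarrow{\ \sim\ }\H^1(L,M).
\end{equation}
Indeed, the torsor $G\to X$ identifies the left-hand side with $\H^1(L,H)$, because $\H^1(L,G)=1$ \cite[I, \S 5.4]{Ser94}. A cocycle with values in $M(\ol L)$ is a splitting of $M(\ol L)\rtimes\Gamma_L$. By Lemma \ref{lm:Divisible}(i), it lifts to a splitting of $H(\ol L)\rtimes\Gamma_L$, uniquely up to conjugation. Hence $\H^1(L,H)\to\H^1(L,M)$ is bijective, and the claim follows.

By Lemma \ref{lm:Divisible}(ii), the class $\xi_{K(X)}$ comes from $\H^1(K(X),M[n])$ for some $n$. Hence there is a dense open subset $V\subseteq X$ such that $\xi|_V$ comes from a class $\xi_n\in\H^1(V,M[n])$. Translation by $G(K)$ preserves $\xi$, so every translate $g^{-1}V$ with $g\in G(K)$ has the same property. For $v\in S$, the set of $g\in G(K_v)$ with $gP_v\in V(K_v)$ is open, and it is non-empty since $G(K_v)$ is Zariski dense. By weak approximation for $G$, we may therefore assume that $P_v\in V(K_v)$ for all $v\in S$.

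Remark \ref{rmk:Open} and Theorem \ref{C}(ii) now show that $(\xi_n(P_v))_{v\in S}$ comes from $\H^1(K,M[n])$. So $(\xi(P_v))_{v\in S}$ comes from $\H^1(K,M)$. By \eqref{eq:Orbits} for $K$ and for the $K_v$, there are $P\in X(K)$ and $g_v\in G(K_v)$ such that $P_v=g_vP$ for $v\in S$. If $g\in G(K)$ is close to each $g_v$, then $gP\in X(K)$ is close to each $P_v$.
\end{proof}

\begin{rmk}
Every $K$-torus $T$ is a quotient of a quasi-split torus $Q$, which is special and has weak approximation. A torsor under $T$ is then a homogeneous space of $Q$ with stabilizer of multiplicative type. Theorems \ref{thm:Hasse} and \ref{thm:Weak} thus reprove that the reciprocity obstruction is the only one for such torsors, a result due to \cite{HS16,Tia22} for the local-global principle and to \cite{HSS15} for weak approximation.
\end{rmk}

\subsection{A criterion for weak approximation}

Theorems \ref{A} and \ref{B} are now proved. In \cite[\S 3.2]{Lin24}, the second comes with a criterion stated in terms of the complex $M'=\wh M\otimes^{\Lbb}\Gbb_m[-1]$, where $\wh M$ is the character module of $M$. We recover it by passing to the limit over the groups $M[n]$.

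\begin{thm}\label{thm:Criterion}
The set $X(K)$ is dense in $\prod_{v\in S}X(K_v)$ if and only if $\Sha^2_S(K,M')=\Sha^2(K,M')$.
\end{thm}
\begin{proof}
Write $C(-)$ for the cokernel of $\H^1(K,-)\to\prod_{v\in S}\H^1(K_v,-)$. The orbits of $G(K_v)$ in $X(K_v)$ are open, and $G$ has weak approximation. By \eqref{eq:Orbits}, the density of $X(K)$ is thus equivalent to $C(M)=0$. We show in three steps that the dual of $C(M)$ is $\Sha^2_S(K,M')/\Sha^2(K,M')$.

\emph{Step 1. For finite $F$, the dual of $C(F)$ is $\Sha^2_S(K,F')/\Sha^2(K,F')$.} This is known \cite[Lemme 1.2]{Izq17}, and it also follows from section \ref{sec:Descent}. Indeed, by Lemma \ref{lm:Shrink} and Proposition \ref{prop:Global} with $e=0$ and $b=0$, a family in $\prod_{v\in S}\H^1(K_v,F)$ that is orthogonal to $\Sha^2_S(K,F')$ comes from $\H^1(K,F)$. The converse holds by reciprocity, and local duality gives the claim.

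\emph{Step 2. The map $\varinjlim_nC(M[n])=C(M_{\tors})\to C(M)$ is bijective.} By Lemma \ref{lm:Divisible}(ii), it suffices to show that a family $(z_v)\in\prod_{v\in S}\H^1(K_v,M_{\tors})$ with trivial image in $\prod_{v\in S}\H^1(K_v,M)$ is zero in $C(M_{\tors})$. Each $z_v$ is the coboundary of an invariant element of $M(\ol{K_v})/M_{\tors}$. Choose a surjection from a quasi-split torus $Q$ onto the identity component $T$ of $M$. The map $Q(\ol{K_v})/Q_{\tors}\to M(\ol{K_v})/M_{\tors}$ is a surjection of $\Qbb$-vector spaces, so it is surjective on Galois invariants. Hence $z_v$ comes from $\H^1(K_v,Q_{\tors})$. Finally, $C(Q[n])=0$ for all $n$, by Shapiro's lemma, Kummer theory and Artin--Whaples approximation.

\emph{Step 3. One has $\Sha^2_S(K,M')=\varprojlim_n\Sha^2_S(K,M[n]')$.} Let $m$ be the order of $\wh M_{\tors}$. Let $r$ be the degree of an extension of $K$ that splits the torus $T'=\wh T\otimes\Gbb_m$. By restriction and corestriction, $r$ kills $\H^1(L,T')$ for every $L\supseteq K$ (Hilbert's Theorem 90), and $r$ kills $\Sha^2_S(K,T')$ (Lemma \ref{lm:Brauer}).

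For $m\mid n$, multiplication by $n$ on $\wh M$ gives an exact sequence $0\to\wh T\to\wh M\to\wh{M[n]}\to0$. For finite $F$, one has $\wh F\otimes^{\Lbb}\Gbb_m[-1]=F'$ naturally in $F$. We obtain exact sequences
\[
\H^1(L,T')\to\H^2(L,M')\to\H^2(L,M[n]')\to\H^2(L,T').
\]
The first map is $n/m$ times the corresponding map for $m$, so it vanishes when $mr\mid n$. For such $n$, taking $L=K$ and $L=K_v$ gives an exact sequence
\[
0\to\Sha^2_S(K,M')\to\Sha^2_S(K,M[n]')\to\Sha^2_S(K,T').
\]
The transition from $ns$ to $n$ is the identity on the first group and multiplication by $s$ on the last. Since $r$ kills the last group, its inverse limit is zero, and the claim follows.

By Steps 1 and 2, the dual of $C(M)$ is $\varprojlim_n\Sha^2_S(K,M[n]')/\Sha^2(K,M[n]')$. These groups are finite by Lemma \ref{lm:Shrink}, so the limit commutes with the quotient. Step 3, applied to $S$ and to $\varnothing$, concludes the proof.
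\end{proof}

\begin{thebibliography}{GMS03}

\bibitem[Bor93]{Bor93}
Mikhail V. Borovoi.
\newblock Abelianization of the second nonabelian Galois cohomology.
\newblock {\em Duke Mathematical Journal}, 72(1):217--239, 1993.

\bibitem[CT95]{CT95}
Jean-Louis Colliot-Th\'el\`ene.
\newblock Birational invariants, purity and the Gersten conjecture.
\newblock {\em Proc. Sympos. Pure Math.}, 58(1):1--64, 1995.

\bibitem[CTS87]{CTS87}
Jean-Louis Colliot-Th\'el\`ene and Jean-Jacques Sansuc.
\newblock La descente sur les vari\'et\'es rationnelles, II.
\newblock {\em Duke Mathematical Journal}, 54:375--492, 1987.

\bibitem[DLA19]{DLA19}
Cyril Demarche and Giancarlo Lucchini Arteche.
\newblock Le principe de Hasse pour les espaces homog\`enes : r\'eduction au cas des stabilisateurs finis.
\newblock {\em Compositio Mathematica}, 155(8):1568--1593, 2019.

\bibitem[Don24]{Don24}
Azur {\DJ}onlagi\'c.
\newblock Brauer--Manin obstructions for homogeneous spaces of commutative affine algebraic groups over global fields, 2024.
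\newblock arXiv:2410.12127.

\bibitem[GMS03]{GMS03}
Skip Garibaldi, Alexander Merkurjev, and Jean-Pierre Serre.
\newblock {\em Cohomological Invariants in Galois Cohomology}, volume 28 of {\em University Lecture Series}.
\newblock American Mathematical Society, 2003.

\bibitem[HS16]{HS16}
David Harari and Tam\'as Szamuely.
\newblock Local-global questions for tori over $p$-adic function fields.
\newblock {\em Journal of Algebraic Geometry}, 25(3):571--605, 2016.

\bibitem[HSS15]{HSS15}
David Harari, Claus Scheiderer, and Tam\'as Szamuely.
\newblock Weak approximation for tori over $p$-adic function fields.
\newblock {\em International Mathematics Research Notices}, 2015(10):2751--2783, 2015.

\bibitem[Izq16]{Izq16}
Diego Izquierdo.
\newblock Th\'eor\`emes de dualit\'e pour les corps de fonctions sur des corps locaux sup\'erieurs.
\newblock {\em Mathematische Zeitschrift}, 284(1-2):615--642, 2016.

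\bibitem[Izq17]{Izq17}
Diego Izquierdo.
\newblock Principe local-global pour les corps de fonctions sur des corps locaux sup\'erieurs II.
\newblock {\em Bulletin de la Soci\'et\'e Math\'ematique de France}, 145(2):267--293, 2017.

\bibitem[LA15]{LA15}
Giancarlo Lucchini Arteche.
\newblock Weak approximation for homogeneous spaces: reduction to the case with finite stabilizer, 2015.
\newblock arXiv:1504.08296.

\bibitem[Lic69]{Lic69}
Stephen Lichtenbaum.
\newblock Duality theorems for curves over $p$-adic fields.
\newblock {\em Inventiones mathematicae}, 7:120--136, 1969.

\bibitem[Lin24]{Lin24}
Nguyen Manh Linh.
\newblock Arithmetics of homogeneous spaces over $p$-adic function fields.
\newblock {\em Journal of the London Mathematical Society}, 109(1):e12842, 2024.
\newblock arXiv:2211.08986.

\bibitem[Mil80]{Mil80}
James S. Milne.
\newblock {\em \'Etale Cohomology}.
\newblock Princeton University Press, 1980.

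\bibitem[Mil06]{Mil06}
James S. Milne.
\newblock {\em Arithmetic Duality Theorems}.
\newblock BookSurge, second edition, 2006.

\bibitem[San81]{San81}
Jean-Jacques Sansuc.
\newblock Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 327:12--80, 1981.

\bibitem[Ser58]{Ser58}
Jean-Pierre Serre.
\newblock Espaces fibr\'es alg\'ebriques.
\newblock In {\em Anneaux de Chow et Applications}, S\'eminaire Claude Chevalley, expos\'e 1. Paris, 1958.

\bibitem[Ser94]{Ser94}
Jean-Pierre Serre.
\newblock {\em Cohomologie Galoisienne}, volume 5 of {\em Lecture Notes in Mathematics}.
\newblock Springer, fifth edition, 1994.

\bibitem[Spr66]{Spr66}
Tonny A. Springer.
\newblock Nonabelian $H^2$ in Galois cohomology.
\newblock {\em Proc. Sympos. Pure Math.}, 9:164--182, 1966.

\bibitem[Tat63]{Tat63}
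John Tate.
\newblock Duality theorems in Galois cohomology over number fields.
\newblock In {\em Proceedings of the International Congress of Mathematicians (Stockholm, 1962)}, pages 288--295, 1963.

\bibitem[Tia22]{Tia22}
Yisheng Tian.
\newblock A comparison of cohomological obstructions to the Hasse principle and to weak approximation, 2022.
\newblock arXiv:2211.02850.

\bibitem[Tia26]{Tia26}
Yisheng Tian.
\newblock Cohomological obstructions for varieties over $p$-adic function fields, 2026.
\newblock arXiv:2606.27699.

\end{thebibliography}
\end{document}
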